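\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Strong approximation for sums of two squares and a polynomial]{Strong approximation for sums of two squares and a polynomial, and for families of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Theorem}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Fb}{\overline{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
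\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Under Schinzel's hypothesis (H), we prove that the Brauer--Manin obstruction controls the integral Hasse principle and strong approximation in all variables for $x^2-ay^2=P(z)$, provided that $z$ is unbounded at the real places. The number field, the non-square $a$ and the separable polynomial $P$ are arbitrary. This is a special case of a fibration theorem for integral points on families of torsors under a torus, with non-split fibres, over an affine space. For families over $\Q$ that degenerate along pairwise non-parallel rational hyperplanes, the theorem is unconditional. Also unconditionally, we show that every multiple of $64$ is a sum of two squares and a fifth power. We end with an algorithm which, under (H), decides whether a separable polynomial takes a value represented by a given binary quadratic form.
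\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\geq3$ be odd and let $m\neq0$ be an integer. The equation
\begin{equation}\label{zkeq}
x^2+y^2+z^k=m
\end{equation}
belongs to the family of generalised affine Ch\^atelet surfaces
\begin{equation}\label{chat}
x^2-ay^2=P(z),
\end{equation}
where $a$ is a non-square and $P$ is a non-constant separable polynomial.

Jagy and Kaplansky \cite{JK} found that \eqref{zkeq} can fail the integral Hasse principle. Gundlach \cite{Gun} explained this by the integral Brauer--Manin obstruction of Colliot-Th\'el\`ene and Xu \cite{CTX}. Assuming Schinzel's hypothesis (H), he proved that certain quaternion algebras give the only obstruction to approximating the variable $z$. He left open the approximation of $x$ and $y$.

Colliot-Th\'el\`ene and Harari \cite{CTH} proved a fibration theorem for strong approximation in which all fibres are split and the generic fibre is a homogeneous space of a simply connected semisimple group. They pointed to \eqref{chat} as a case beyond that method. Berg \cite{Berg} computed Brauer groups of such surfaces and found that quaternion algebras need not generate them. Mitankin \cite{Mit} treated their integral Hasse principle over $\Q$, under (H) and further assumptions on the surface. Unconditional results cover quadratic $P$ \cite{CTX}, certain $P$ of degree $3$, $4$ or $6$ (see \cite{GA}), and the integral Hasse principle for almost all $P$ \cite{BST}.

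For rational points, the use of (H) goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTS82} and has led to general fibration theorems \cite{CTSS,HW,HWW}. For integral points there is a further difficulty. The fibres of \eqref{chat} over the $z$-line are torsors under a torus. They fail the integral Hasse principle, and their Brauer groups are infinite modulo constants. Even when $P(z)$ is prime, its representation with $x,y$ in given residue classes depends on a ray class that congruences on $z$ do not determine.

We overcome this difficulty in general. Let $X$ be a variety over a number field with a morphism $z\colon X\to\Aff^1$. We say that \emph{the Brauer--Manin obstruction controls strong approximation} if rational points approximate, away from $\infty$, every adelic point that is orthogonal to the algebraic Brauer group and whose real coordinates lie on connected components where $z$ is unbounded. Definition~\ref{controls} extends this to $\Aff^n$. Some real condition is needed, since over $\Q$ a bounded $z$ takes only finitely many integral values.

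\begin{mtheorem}\label{mnorm}
Assume (H). Let $L/F$ be a non-trivial cyclic extension of number fields and let $P\in F[z]$ be non-constant and separable. Then the Brauer--Manin obstruction controls strong approximation on $N_{L/F}(x)=P(z)$. In particular, it does so on every surface \eqref{chat} over every number field.
\end{mtheorem}
\begin{proof}
See Theorem~\ref{normthm}.
\end{proof}

This is a special case of our main result. The \emph{field of constants} of an integral $F$-variety is the algebraic closure of $F$ in its function field.

\begin{mtheorem}\label{mmain}
Let a torus $T$ act on a smooth geometrically integral variety $X$ over a number field $F$. Let $f\colon X\to\Aff^n$ be a flat invariant morphism whose generic fibre is a $T$-torsor. Suppose that:
\begin{enumerate}
\item[(a)] $\Fb[X]^\times=\Fb^\times$ and $\Pic X_{\Fb}$ is torsion-free (this holds if $X_{\Fb}$ is simply connected);
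\item[(b)] the preimage of every prime divisor of $\Aff^n$ has a component of multiplicity one whose field of constants is cyclic over that of the divisor.
\end{enumerate}
Under (H), the Brauer--Manin obstruction controls strong approximation on $X$.

Hypothesis (H) is not needed if $F=\Q$ and $f$ is a torsor outside finitely many pairwise non-parallel hyperplanes, each defined over $\Q$.
\end{mtheorem}
\begin{proof}
See Section~\ref{descentsec}.
\end{proof}

Condition (b) is the cyclic splitting condition under which Harpaz, Wei and Wittenberg \cite{HWW} applied (H) to rational points. For equation \eqref{zkeq} we obtain the following answer to the question left open in \cite{Gun}.

\begin{mtheorem}\label{mgun}
Assume (H). For each prime $p$ let $(x_p,y_p,z_p)\in\Z_p^3$ be a solution to \eqref{zkeq} with $z_p^k\neq m$. This family is a limit of integral solutions in $\prod_p\Z_p^3$ if and only if the Hilbert symbols satisfy
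\[
\prod_p(t-z_p^e,-1)_p=1\qquad\text{whenever $k=de$ and $m=t^d$ with $d,e\geq1$.}
\]
\end{mtheorem}
\begin{proof}
See Corollary~\ref{guncor}.
\end{proof}

We do not remove (H) from Theorems~\ref{mnorm} and~\ref{mgun}. In particular, we do not settle the conjecture of Jagy and Kaplansky that \eqref{zkeq} is always soluble when $k$ is an odd prime. It is known for $k=3$ (see \cite{JK}). For $k=5$ we prove it unconditionally up to a bounded power of $2$.

\begin{mtheorem}\label{mfive}
Every integer is of the form $x^2+y^2+z^5$ with $32x,32y,4z\in\Z$. Every multiple of $64$ is of this form with $x,y,z\in\Z$.
\end{mtheorem}
\begin{proof}
See Section~\ref{fivesec}.
\end{proof}

Section~\ref{algosec} gives an algorithm which, under (H), decides whether an equation $Q(x,y)=P(z)$ has integral solutions, and whether infinitely many $z$ occur.

The proof of Theorem~\ref{mmain} descends to explicit varieties that are close to those of Harpaz and Wittenberg \cite{HW}. Descent was applied to strong approximation for norm equations of small degree by Derenthal and Wei \cite{DW}. On these varieties we make no attempt to control the ray class of the prime given by (H). Instead we reserve beforehand one auxiliary prime in every ray class, and at the end we replace one of them by a conjugate. Reserving auxiliary primes is an idea of Harari \cite{Har}, which was combined with (H) for rational points in \cite{HWW}. The use of linear equations in primes in place of (H) follows \cite{HSW}.

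\section{Preliminaries}\label{prelim}

Let $F$ be a number field with ring of integers $\O$, adeles $\A$ and finite adeles $\A^f$. The letter $S$ denotes a finite set of places of $F$ containing the archimedean ones, and $S_f$ is its set of finite places. Let $M/F$ be a finite extension. For $w\in M^\times$, let $[w]_S$ be the fractional ideal of $w$ with the primes above $S$ removed. A prime $\mf P\mid v$ of $M$ has \emph{degree one} if $M_{\mf P}=F_v$. Every ray class of $M$ contains infinitely many such primes. For each $v$ we fix an embedding $\Fb\subseteq\overline{F_v}$.

Put $\Br_1X=\ker(\Br X\to\Br X_{\Fb})$. A point $(x_v)\in X(\A)$ is \emph{orthogonal} to $\Br_1X$ if $\sum_v\inv_v\alpha(x_v)=0$ for all $\alpha\in\Br_1X$.

\begin{definition}\label{controls}
Let $f\colon X\to\Aff^n$ be a morphism and $v$ a real place. A set $E\subseteq X(F_v)$ is \emph{unbounded} if $f(E)$ contains all sufficiently large points of some non-empty open cone in $\R^n$. An adelic point $(x_v)$ is \emph{unbounded} if the connected component of $x_v$ in $X(F_v)$ is unbounded for every real $v$.

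The Brauer--Manin obstruction \emph{controls strong approximation} on $X$ if the closure of $X(F)$ in $X(\A^f)$ contains the finite part of every unbounded adelic point orthogonal to $\Br_1X$.
\end{definition}

In that case, any model of $X$ over $\O$ on which such an adelic point is integral has an $\O$-point.

\begin{theorem}[{\cite[Theorem 6.1.2]{Sko}, \cite[Proposition 2.1.1]{CTS87}}]\label{descent}
Let $X$ be smooth and geometrically integral, with $\Fb[X]^\times=\Fb^\times$ and $\Pic X_{\Fb}$ free of finite rank. Every adelic point orthogonal to $\Br_1X$ lifts to a universal torsor $q\colon Y\to X$. This is a torsor under a torus, and it satisfies $\Fb[Y]^\times=\Fb^\times$ and $\Pic Y_{\Fb}=0$.
\end{theorem}

\begin{hypothesis}[H]
Let $g_1,\dots,g_r\in\Z[t]$ be irreducible over $\Q$, with positive leading coefficients. If no prime divides all values of $g_1\cdots g_r$, then $g_1(t),\dots,g_r(t)$ are all prime for infinitely many integers $t>0$.
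\end{hypothesis}

\begin{theorem}[Green, Tao, Ziegler \cite{GT10,GT12,GTZ}]\label{gtz}
Let $g_1,\dots,g_r\in\Z[y_1,\dots,y_n]$ have degree one and pairwise non-proportional linear parts. Suppose that no prime divides all values of their product. Let $B$ be a closed ball on which the linear parts are positive. Then, as $R\to\infty$, there are $\gg R^n/(\log R)^r$ points of $RB\cap\Z^n$ at which all $g_i$ are prime.
\end{theorem}

We need these statements in the following setting. For $1\leq i\leq r$, let $K_i/F$ be a finite extension and let $P_i\in K_i[z_1,\dots,z_n]$ be absolutely irreducible. Let $I$ be the disjoint union of the sets $\Hom_F(K_i,\Fb)$. We assume that the conjugates $P_\tau$, for $\tau\in I$, are pairwise non-proportional. Put
\[
\Delta=\Big\{\prod_{\tau\in I}P_\tau=0\Big\}\subset\Aff^n_F,\qquad V=\Aff^n_F\setminus\Delta.
\]
Let $Z\subset\Delta$ be closed, of codimension at least $2$ in $\Aff^n$, and let it contain the singular locus of $\Delta$. If $n=1$, then $Z$ is empty. We speak of the \emph{linear case} if $F$ and all $K_i$ equal $\Q$ and the $P_i$ define pairwise non-parallel hyperplanes.

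A point $z\in\O_v^n$ \emph{avoids $Z$} if its reduction is not in the closure of $Z$ in $\Aff^n_{\O}$. A finite place $v$ is \emph{good} if the $P_\tau$ have $v$-integral coefficients and the following hold.
\begin{enumerate}
\item[(G1)] Some $z\in\O_v^n$ makes all $P_\tau(z)$ units, and every such $z$ avoids $Z$.
\item[(G2)] If $z\in\O_v^n$ avoids $Z$, then at most one $P_\tau(z)$ is a non-unit.
\item[(G3)] If $\mf l\mid v$ is a prime of degree one of some $K_i$ and $e\geq1$, then some $z\in\O_v^n$ avoids $Z$ and has $\ord_{\mf l}P_i(z)=e$.
\end{enumerate}
Almost all places are good. Condition (G2) spreads out from the fact that $Z$ contains the common zeros of any two $P_\tau$. Conditions (G1) and (G3) follow from the Lang--Weil estimates and Hensel's lemma.

\begin{lemma}\label{primes}
Assume (H), or that we are in the linear case. Suppose that all places outside $S$ are good. Let $U_v\subseteq F_v^n$ be a non-empty open set for each $v\in S_f$, and let $C_v\subseteq F_v^n$ be a non-empty open cone for each real $v$. Then there is $z\in V(F)$ such that:
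\begin{enumerate}
\item[(a)] $z\in U_v$ for $v\in S_f$;
\item[(b)] $z$ lies in $C_v$ and is as large as we wish, for every real $v$;
\item[(c)] $z$ is integral and avoids $Z$ at every $v\notin S$;
\item[(d)] $[P_i(z)]_S$ is a prime ideal for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may add places to $S$, taking for $U_v$ the set described in (G1). So assume that $S_f$ consists of all places above a set $\Sigma$ of prime numbers. Choose $z_0\in V(F)$ that is integral outside $S$ and lies in all $U_v$. Let $N$ be a high power of $\prod_{p\in\Sigma}p$ and put $\Lambda=N\O^n$, so that $z_0+\Lambda\subseteq U_v$. We regard
\[
G_i(y)=N_{K_i/\Q}\,P_i(z_0+y),\qquad y\in\Lambda,
\]
as a polynomial in the coordinates of $y$ with respect to a $\Z$-basis of $\Lambda$.

If the power is high enough, then for $p\in\Sigma$ the constant term of $G_i$ has smaller $p$-adic valuation than the other coefficients. Dividing $G_i$ by the $\Sigma$-part of $G_i(0)$ gives a polynomial $g_i$ with integer coefficients. The absolute norm of $[P_i(z_0+y)]_S$ is $|g_i(y)|$. By (G1), no prime divides all values of $g=\prod_i g_i$.

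Each $g_i$ is irreducible over $\Q$. Indeed, the conjugates of $y$ under the embeddings of $F$ are independent variables over $\overline\Q$. Hence the factors of $G_i$ given by the embeddings of $K_i$ are irreducible and pairwise non-proportional, and the Galois group permutes them transitively.

Assume (H). Choose $\lambda\in\Lambda$ in all the cones $C_v$ such that the top-degree part of $g$ does not vanish at $\lambda$. The leading coefficient of $g(y+t\lambda)\in\Z[t]$ is then independent of $y$. Consider the primes $p$ that divide this coefficient or are at most $\deg g$. Restrict $y$ to a coset of a finite-index sublattice on which $p\nmid g(y)$ for these $p$. Then $g(y+t\lambda)$ has no fixed prime divisor.

By Hilbert's irreducibility theorem, the $y$ in this coset for which all $g_i(y+t\lambda)$ are irreducible in $\Q[t]$ are Zariski dense. Since $Z$ has codimension at least $2$, we can choose such a $y$ so that the line $z_0+y+\Aff^1\lambda$ is disjoint from $Z$. It then remains disjoint from $Z$ modulo all but finitely many places.

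By (H), there are arbitrarily large integers $t$ for which all $|g_i(y+t\lambda)|$ are prime. The point $z=z_0+y+t\lambda$ satisfies (a), (b) and (d). By (G1), it can fail to avoid $Z$ only at a place above one of these primes. They tend to infinity with $t$, so (c) holds for large $t$.

In the linear case, apply Theorem~\ref{gtz} to the polynomials $\pm g_i$ and a small ball $B$ inside the cone. The resulting primes are all of size comparable to $R$. For each prime $p$ of this size, $Z$ has $O(p^{n-2})$ points modulo $p$, and each comes from $O(1)$ lattice points of $RB$. So only $O(R^{n-1})$ of the points violate (c), and we choose one of the others.
\end{proof}

\section{The auxiliary varieties}\label{auxsec}

In this section we prove strong approximation, with no obstruction, for a class of explicit varieties.

\subsection{Construction}\label{construction}

Keep the data $K_i,P_i,Z$. For each $i$, let $b_i\in K_i^\times$, let $M_{i0},\dots,M_{is_i}$ be finite extensions of $K_i$, and let $e_{i0},\dots,e_{is_i}$ be positive integers. We assume that
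\[
e_{i0}=1\quad\text{and}\quad M_{i0}/K_i\text{ is cyclic.}
\]
Consider the equations
\begin{equation}\label{Weq}
P_i(z)=b_i\prod_{j=0}^{s_i}N_{M_{ij}/K_i}(w_{ij})^{e_{ij}},\qquad 1\leq i\leq r,
\end{equation}
in $\Aff^n\times\prod_{i,j}R_{M_{ij}/F}\Aff^1$. Let $J$ be the disjoint union of the sets $\Hom_F(M_{ij},\Fb)$, and write $\rho\mid\tau$ if $\rho\in J$ restricts to $\tau\in I$. Over $\Fb$ there is one coordinate $w_\rho$ for each $\rho\in J$, and the equations read
\[
P_\tau(z)=b_\tau\prod_{\rho\mid\tau}w_\rho^{e_\rho},\qquad\tau\in I.
\]
Let $W$ be the open subvariety where $z\notin Z$ and at most one $w_\rho$ vanishes. A subscript $V$ will denote the part of a variety lying over $V$.

The variety $W$ is smooth. Indeed, an equation with $P_\tau(z)\neq0$ can be solved for a coordinate of exponent one. At most one equation remains, and its $P_\tau$ has non-zero gradient. The open set $W_V$ is dense, and $W_V\to V$ is smooth.

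Call $S$ \emph{large} if every $v\notin S$ is good and unramified in all $M_{ij}$, and all $b_i$ are units above $v$. For such $v$, a point of $W(F_v)$ is \emph{integral} if $z$ is integral and avoids $Z$, all $w_\rho$ are integral, and at most one $w_\rho$ is a non-unit. These are the $\O_v$-points of the obvious model. They exist by (G1), because units are norms of units in unramified extensions.

\subsection{Conjugating one prime}

The next lemma removes the class group obstruction in a fibre.

\begin{lemma}\label{switch}
Let $M/K$ be a cyclic extension of number fields containing $F$, and let $\sigma$ generate its Galois group. Let $\mf m$ be an ideal of $\O$ whose prime divisors are the places in $S_f$. Let $\mf L_1,\dots,\mf L_h$ be primes of $M$ representing all ray classes modulo $\mf m$.

Let $w'\in M^\times$, and let $\mf A$ be an ideal of $M$ with $N_{M/K}\mf A=[N_{M/K}w']_S$. Then there are $\nu\leq h$ and $w\in M^\times$ such that
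\[
N_{M/K}w=N_{M/K}w',\qquad w/w'\equiv1\bmod\mf m,\qquad [w]_S=\mf A\cdot\sigma(\mf L_\nu)\mf L_\nu^{-1}.
\]
\end{lemma}
\begin{proof}
The ideal $[w']_S\,\mf A^{-1}$ has norm one, so its exponents sum to zero on each orbit of primes under $\sigma$. Hence it equals $\mf c\,\sigma(\mf c)^{-1}$ for a fractional ideal $\mf c$ prime to $S$. Choose $\nu$ such that $\mf c\mf L_\nu=(\lambda)$ with $\lambda\equiv1\bmod\mf m$. Then $w=w'\sigma(\lambda)/\lambda$ has all three properties.
\end{proof}

If $\mf A$ is divisible by $\mf L_1\cdots\mf L_h$, then $w$ is integral outside $S$, whichever $\nu$ occurs. Moreover, the primes $\mf L_\nu$ can be chosen before $w'$ and $\mf A$ are known.

\subsection{Strong approximation}

\begin{theorem}\label{Wthm}
Assume (H), or that we are in the linear case. Suppose that $W_V(F_v)$ is unbounded for every real $v$. Let $S$ be large, and let $\mathcal N_v\subseteq W_V(F_v)$ be a non-empty open set for each $v\in S_f$. Then some point of $W_V(F)$ lies in every $\mathcal N_v$ and is integral outside $S$. In particular, $W(F)$ is dense in $W(\A^f)$.
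\end{theorem}
\begin{proof}
The last statement follows from the first, because $W_V(F_v)$ is dense in $W(F_v)$.

\emph{Step 1: all $s_i$ are zero.} Write $M_i=M_{i0}$ and $w_i=w_{i0}$. Shrink the $\mathcal N_v$ to compact open sets. Choose $\mf m$ as in Lemma~\ref{switch} so that they are stable under multiplication of the $w_i$ by elements of norm one that are $\equiv1\bmod\mf m$.

For each $i$, choose primes $\mf L_{i1},\dots,\mf L_{ih_i}$ of $M_i$ of degree one that represent all ray classes modulo $\mf m$. We arrange that they lie above places $v_{i\nu}\notin S$ which are distinct for distinct pairs $(i,\nu)$. The prime $\mf l_{i\nu}$ of $K_i$ below $\mf L_{i\nu}$ splits completely in $M_i$.

Apply Lemma~\ref{primes} to $S\cup\{v_{i\nu}\}$ with the following conditions.
\begin{itemize}
\item For $v\in S_f$, the set $U_v$ is the image of $\mathcal N_v$. It is open because $W_V\to V$ is smooth.
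\item For $v=v_{i\nu}$, it is the set of $z\in\O_v^n$ that avoid $Z$ and have $\ord_{\mf l_{i\nu}}P_i(z)=1$. It is non-empty by (G3).
\item For real $v$, all large points of $C_v$ lift to $W_V(F_v)$.
\end{itemize}
Let $z$ be the resulting point and put $\gamma_i=P_i(z)/b_i$. By (G2),
\[
[\gamma_i]_S=\mf p_i\,\mf l_{i1}\cdots\mf l_{ih_i}
\]
for a prime $\mf p_i$ distinct from the $\mf l_{i\nu}$.

The element $\gamma_i$ is a local norm from $M_i$ at the places above $S$, by the choice of $z$. It is a local norm at the $\mf l_{i\nu}$, which split. At all other places except $\mf p_i$, it is a unit and the extension is unramified. By Artin reciprocity, $\gamma_i$ is a local norm at $\mf p_i$ too. As it is a uniformiser there, $\mf p_i$ splits completely. Let $\mf P_i$ be a prime of $M_i$ above it.

By the Hasse norm theorem, $\gamma_i=N_{M_i/K_i}(w_i')$ for some $w_i'\in M_i^\times$. By Hilbert's Theorem 90 and weak approximation in $M_i$, the global elements of norm one are dense in the local ones above $S_f$. We may therefore assume that $(z,(w_i')_i)$ lies in every $\mathcal N_v$.

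Now apply Lemma~\ref{switch} with $\mf A=\mf P_i\mf L_{i1}\cdots\mf L_{ih_i}$. We obtain $w_i$ of norm $\gamma_i$ that is integral outside $S$, and $(z,(w_i)_i)$ still lies in every $\mathcal N_v$. Let $v\notin S$. Then $z$ avoids $Z$, at most one $P_\tau(z)$ is a non-unit, and that one has valuation one. As the $M_i$ are unramified at $v$, at most one $w_\rho$ is a non-unit. So the point is integral at $v$.

\emph{Step 2: the general case.} We reduce to Step 1 by fixing the $w_{ij}$ with $j\geq1$.

For each real $v$, take a cone whose large points lift to $W_V(F_v)$. Shrink it so that every real conjugate of every $P_i$ has constant sign on its large points. Choose a point of $W_V(F_v)$ above one of these. For each $v\in S_f$, choose a point of $\mathcal N_v$.

For $j\geq1$, choose $\omega_{ij}\in M_{ij}^\times$ that is close to the $w_{ij}$-coordinates of these points above $S_f$ and has the same signs at the real places. We can further arrange that $[\omega_{ij}]_S=\mf Q_{ij}$ is a prime of degree one. To do so, use weak approximation and then pass to a prime in the same narrow ray class. We choose the $\mf Q_{ij}$ above distinct places $u_{ij}\notin S$. Put
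\[
b_i'=b_i\prod_{j\geq1}N_{M_{ij}/K_i}(\omega_{ij})^{e_{ij}}.
\]
Let $W'\subseteq W$ be given by $w_{ij}=\omega_{ij}$ for $j\geq1$. It is the variety of Step 1 with constants $b_i'$, and $S'=S\cup\{u_{ij}\}$ is large for it. We check the local conditions.

For real $v$, being a norm depends only on signs, so $W'_V(F_v)$ is unbounded. For $v\in S_f$, the set $W'_V(F_v)$ meets $\mathcal N_v$ if the $\omega_{ij}$ are close enough, because the local norm maps of $M_{i0}/K_i$ are open.

For $v=u_{ij}$, let $\mf q$ be the prime of $K_i$ below $\mf Q_{ij}$. By (G3), there is $z\in\O_v^n$ avoiding $Z$ with $\ord_{\mf q}P_i(z)=e_{ij}$. By (G2), $P_l(z)/b_l'$ is a unit above $v$ for every $l\leq r$, hence the norm of a unit from $M_{l0}\otimes F_v$. This gives a point of $W'_V(F_v)$ that is integral on $W$: its only non-unit $w_\rho$ is the conjugate of $\omega_{ij}$ belonging to $\mf Q_{ij}$. Being integral is an open condition.

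Apply Step 1 to $W'$ and $S'$ with these open sets. Outside $S'$ the $\omega_{ij}$ are units, so the resulting point is integral on $W$ at every place outside $S$.
\end{proof}

\section{Descent}\label{descentsec}

In this section we prove Theorem~\ref{mmain}. Let $f\colon X\to\Aff^n$ be as in that theorem. Choose a reduced hypersurface $\Delta$ such that $X_V\to V=\Aff^n\setminus\Delta$ is a $T$-torsor. For the unconditional statement, take the union of the given hyperplanes.

Let $\Delta_1,\dots,\Delta_r$ be the components of $\Delta$, with fields of constants $K_i$. Their geometric components $\Delta_\tau$ are defined by the conjugates of polynomials $P_i$ as in Section~\ref{prelim}. Write
\[
f^*\Delta_i=\sum_{j=0}^{s_i}e_{ij}D_{ij}.
\]
By flatness, $D_{ij}$ dominates $\Delta_i$, so its field of constants $M_{ij}$ contains $K_i$. By condition (b), we may assume that $e_{i0}=1$ and that $M_{i0}/K_i$ is cyclic. The geometric components $D_\rho$ are indexed by $\rho\in J$, and $D_\rho$ dominates $\Delta_\tau$ when $\rho\mid\tau$.

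Over $\Fb$ we have $\Pic V=0$, so $X_V\cong V\times T$ and $\Pic X_V=0$. Hence $\Pic X_{\Fb}$ is generated by the $D_\rho$, and Theorem~\ref{descent} applies.

\begin{lemma}\label{compare}
Let $q\colon Y\to X$ be a universal torsor. For suitable $b_i$ and $Z$, there are an isomorphism $\phi\colon Y_V\to W_V$ over $V$ and a morphism $\pi\colon W\to X$ with $\pi\circ\phi=q$ on $Y_V$.
\end{lemma}
\begin{proof}
The divisors $q^*D_\rho$ are prime, and they are principal over $\Fb$. Their generators are unique up to $\Fb^\times$. By Hilbert's Theorem 90, we can choose generators $w_\rho$ that are permuted by $\Gal(\Fb/F)$. The function $P_\tau/\prod_{\rho\mid\tau}w_\rho^{e_\rho}$ is a unit on $Y_{\Fb}$, hence a constant $b_\tau$. These constants are the conjugates of elements $b_i\in K_i^\times$. So the $w_\rho$ define an $F$-morphism $\phi$ from $Y$ to the variety \eqref{Weq}. The remaining assertions can be checked over $\Fb$.

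The group $\Fb[Y_V]^\times/\Fb^\times$ is free on the $w_\rho$, and $\Fb[V]^\times/\Fb^\times$ is free on the $P_\tau$. For each $\tau$, omit one $\rho\mid\tau$ with $e_\rho=1$. The remaining $w_\rho$ form a basis of $\Fb[Y_V]^\times/\Fb[V]^\times$. Since $\Pic X_V=0$, the variety $Y_V$ is the product of $V$ and a torus. Thus $\Fb[Y_V]$ is the ring of Laurent polynomials over $\Fb[V]$ in that basis. The same is true of $\Fb[W_V]$, so $\phi$ is an isomorphism over $V$.

Put $\pi=q\circ\phi^{-1}$ on $W_V$, and for the moment let $Z$ be the singular locus of $\Delta$. The torus
\[
T_W=\Big\{(t_\rho)_{\rho\in J}\;\Big|\;\prod_{\rho\mid\tau}t_\rho^{e_\rho}=1\text{ for all }\tau\Big\}
\]
acts on $W$. Identify $X_V$ with $V\times T$. Each character of $T$ pulls back to a unit on $W_V\cong Y_V$, that is, to a constant times a monomial in the $w_\rho$. Hence there is a homomorphism $\psi\colon T_W\to T$ with $\pi(tw)=\psi(t)\pi(w)$. As $T$ acts on all of $X$, the domain of definition of the rational map $\pi$ is stable under $T_W$.

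The complement of $W_V$ in $W$ is the disjoint union of the smooth irreducible divisors $O_\rho=\{w_\rho=0\}$. For $\rho\mid\tau$, each fibre of $O_\rho\to\Delta_\tau\setminus Z$ is a single orbit of $T_W$. Consider
\[
\alpha\colon T_W\times\phi^{-1}(W)\to W,\qquad(t,y)\mapsto t\phi(y).
\]
It maps the divisor $\{w_\rho=0\}$ of its source dominantly to $O_\rho$, because $D_\rho$ dominates $\Delta_\tau$. At a general point of that divisor, this map of divisors is smooth, and $w_\rho\circ\alpha$ has non-zero differential. So $\alpha$ is smooth there.

Now $\pi\circ\alpha$ extends to the morphism $(t,y)\mapsto\psi(t)q(y)$. If the pullback of a rational function is regular at a point where $\alpha$ is flat, then the function is regular at the image of that point. So $\pi$ is defined at some point of $O_\rho$.

The locus in $O_\rho$ where $\pi$ is undefined is therefore a proper closed union of orbits, and it does not dominate $\Delta_\tau$. We add to $Z$ the closure of the image of the whole locus of indeterminacy, which is defined over $F$. Then $\pi$ is a morphism on $W$.
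\end{proof}

\begin{proof}[Proof of Theorem~\ref{mmain}]
Let $(x_v)$ be an unbounded adelic point orthogonal to $\Br_1X$. By Theorem~\ref{descent}, it lifts to a point $(y_v)$ on a universal torsor $q\colon Y\to X$. Take $W$, $\phi$ and $\pi$ from Lemma~\ref{compare}.

Let $v$ be real. The set $X(F_v)$ is the disjoint union of the images of the $F_v$-points of the local twists of $Y$, and these images are open. So the whole connected component of $x_v$ lifts to $Y(F_v)$. After shrinking the cone in Definition~\ref{controls}, its large points lie in $V$. Hence $W_V(F_v)$ is unbounded.

Fix a model $\mathcal X$ of $X$ and a neighbourhood $\prod_{v\in S_f}\mathcal U_v\times\prod_{v\notin S}\mathcal X(\O_v)$ of the finite part of $(x_v)$. Enlarge $S$ so that it is large for $W$ and so that $\pi$ maps integral points into $\mathcal X(\O_v)$ for $v\notin S$. For $v\in S_f$, the set $q^{-1}(\mathcal U_v)$ is open and contains $y_v$, so it meets $Y_V(F_v)$. Thus $\mathcal N_v=\pi^{-1}(\mathcal U_v)\cap W_V(F_v)$ is non-empty and open. Theorem~\ref{Wthm} gives a rational point of $W$ whose image under $\pi$ lies in the chosen neighbourhood.
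\end{proof}

\section{Norm equations}

\begin{theorem}[cf.\ Theorem~\ref{mnorm}]\label{normthm}
Let $L/F$ be cyclic of degree $d\geq2$ and let $P\in F[z_1,\dots,z_n]$ be non-constant and squarefree. Let $X$ be the smooth locus of $N_{L/F}(x)=P(z)$. For $n=1$ this is the whole variety. Under (H), the Brauer--Manin obstruction controls strong approximation on $X$.

This holds unconditionally if $F=\Q$ and $P$ is a product of any number of rational polynomials of degree one with pairwise non-proportional linear parts.
\end{theorem}
\begin{proof}
The norm one torus acts on $X$. The map $z$ is flat, since its fibres have dimension $d-1$, and it is a torsor where $P\neq0$. Over $\Fb$ the equation becomes
\[
x_1\cdots x_d=c\prod_{\tau\in I}P_\tau(z).
\]
The components above $\Delta_\tau$ are the divisors $D_{j\tau}=\{x_j=P_\tau=0\}$. They have multiplicity one, and their field of definition $L\cdot\tau(K_i)$ is cyclic over $\tau(K_i)$. Above any other geometric prime divisor there is a single component, of multiplicity one. This gives (b).

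Over $\Fb$, the open set $P\neq0$ has trivial Picard group. Up to constants, its units are the functions $\prod_j x_j^{a_j}\prod_\tau P_\tau^{c_\tau}$. Such a function has divisor $\sum(a_j+c_\tau)D_{j\tau}$, which vanishes only if the function is constant. Hence $\Fb[X]^\times=\Fb^\times$ and
\begin{equation}\label{pic}
\Pic X_{\Fb}\cong(\Z^d/\Z)\otimes(\Z^I/\Z),
\end{equation}
where $\Z$ is embedded diagonally. This gives (a), and Theorem~\ref{mmain} applies.
\end{proof}

For most surfaces \eqref{chat}, the obstruction is made explicit by the following standard computation (compare \cite{Berg}).

\begin{lemma}\label{brauer}
Let $X$ be the surface \eqref{chat}. Let $E$ be the splitting field of $P$, put $G=\Gal(E/F)$, and suppose that $\sqrt a\notin E$. Suppose also that $\deg P$ is odd, or that $P$ is irreducible and its root field has no quadratic subextension. Then $\Br_1X$ is generated by $\Br F$ and the classes $(a,p_i(z))$, where $p_1,\dots,p_r$ are the irreducible factors of $P$.
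\end{lemma}
\begin{proof}
The group $\Br_1X/\Br F$ embeds in $H^1(F,\Pic X_{\Fb})$. The Galois action on \eqref{pic} factors through $G\times\{\pm1\}$, where $-1$ acts as $-1$. By inflation and restriction, $H^1(F,\Pic X_{\Fb})$ embeds in
\[
H^1(\{\pm1\},\Pic X_{\Fb})^G=(\mathbb F_2^I/\mathbb F_2)^G.
\]
This is the group of $G$-stable partitions of the roots into two possibly empty parts. Under either hypothesis, $G$ cannot interchange the parts. So the group has order $2^{r-1}$.

The class $(a,p_i)=(a,P/p_i)$ lies in $\Br_1X$, because $p_i$ and $P/p_i$ have no common zero. Suppose that a sum of distinct such classes is constant on $X$. By Witt's theorem on conics, this sum is congruent to $0$ or $(a,P)$ in $\Br F(z)/\Br F$. Since $a$ is a non-square in every root field, comparing residues shows that the sum involves none or all of the $p_i$. So these classes generate a subgroup of order $2^{r-1}$.
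\end{proof}

For $r=1$ there is thus no obstruction. For example, under (H), the surface $x^2-ay^2=z^5-z-1$ over $\Q$ satisfies strong approximation away from $\infty$ for every $a<0$. Here $G=S_5$, and the only quadratic subfield of $E$ is $\Q(\sqrt{2869})$.

\begin{corollary}[cf.\ Theorem~\ref{mgun}]\label{guncor}
Assume (H). A family of solutions $(x_p,y_p,z_p)\in\Z_p^3$ to \eqref{zkeq} with $z_p^k\neq m$ is a limit of integral solutions if and only if $\prod_p(t-z_p^e,-1)_p=1$ whenever $k=de$ and $m=t^d$.

If $m$ is not an $\ell$-th power for any prime $\ell\mid k$, then \eqref{zkeq} satisfies strong approximation away from $\infty$.
\end{corollary}
\begin{proof}
Let $X$ be the surface \eqref{zkeq}. The set $X(\R)$ is connected and unbounded. The polynomial $t-z^e$ divides $m-z^k$, so $(t-z^e,-1)$ lies in $\Br_1X$. This class vanishes on $X(\R)$, where $t-z^e\geq0$. The conditions are therefore necessary, by reciprocity and continuity.

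The splitting field of $m-z^k$ has odd degree over $\Q(\zeta_k)$, so it does not contain $\sqrt{-1}$. Hence Lemma~\ref{brauer} applies. Take $k=de$ and $m=t^d$ with $d$ maximal. By \cite[Lemma 5.2]{Gun}, the polynomials $\Phi_\delta(z^e/t)$ for $\delta\mid d$ are irreducible, where $\Phi_\delta$ is the cyclotomic polynomial. Up to constants they are the irreducible factors of $m-z^k$. By M\"obius inversion, the classes $(t^\delta-z^{e\delta},-1)$ for $\delta\mid d$ generate $\Br_1X/\Br\Q$. Theorem~\ref{normthm} now gives sufficiency. In the last case we have $d=1$, and $\Br_1X/\Br\Q$ is trivial.
\end{proof}

\section{Fifth powers}\label{fivesec}

This section is unconditional and independent of the previous ones.

\begin{lemma}\label{identity}
Let $R=Z^5-2Z^3-4Z^2-8Z+3$ and $U=2Z^4+2Z^3+2Z^2-2Z-11$. Then
\[
R^2+U^2=Z^{10}+22Z^5+130-4Z.
\]
\end{lemma}
\begin{proof}
The coefficients of the two squares are as follows.
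\[
\begin{array}{c|rrrrrrrrrrr}
\text{degree}&0&1&2&3&4&5&6&7&8&9&10\\\hline
R^2&9&-48&40&52&48&22&-12&-8&-4&0&1\\
U^2&121&44&-40&-52&-48&0&12&8&4&0&0
\end{array}
\]
Adding the rows gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mfive}]
Let $m\in\Z$ and put $c=m^2-22m+130$. Let $\theta$ be the class of $Z$ in $\Z[i][Z]/(Z^5+m)$. By Lemma~\ref{identity},
\[
c-4\theta=(R(\theta)+iU(\theta))\,(R(\theta)-iU(\theta)).
\]
Take norms to $\Z[i]$. The two factors have complex conjugate norms $u\pm iv$, so
\[
c^5+1024m=u^2+v^2,\qquad\text{that is,}\qquad m=\Big(\frac u{32}\Big)^2+\Big(\frac v{32}\Big)^2+\Big(-\frac c4\Big)^5.
\]
For $m=2t$, the first equation reads
\[
32\big((2t^2-22t+65)^5+64t\big)=u^2+v^2.
\]
Half of an even sum of two squares is again a sum of two squares. Hence $64t=x^2+y^2+z^5$ with $x,y\in\Z$ and $z=-(2t^2-22t+65)$.
\end{proof}

\section{Algorithm}\label{algosec}

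Let $Q=Ax^2+Bxy+Cy^2$ be an integral form of non-square discriminant $D$. Let $P\in\Z[z]$ be separable of degree $k\geq1$. We determine whether
\begin{equation}\label{QP}
Q(x,y)=P(z)
\end{equation}
has integral solutions.

Put $L=\Q(\sqrt D)$, $K=\Q[\theta]/(P(\theta))$ and $M=K\otimes L$. Let $\Lambda=2A\Z+(B+\sqrt D)\Z$, and let $c$ be the leading coefficient of $4AP$. Then \eqref{QP} is equivalent to
\[
N_{L/\Q}(\xi)=cN_{K/\Q}(z-\theta),\qquad\xi\in\Lambda,\quad z\in\Z.
\]
Let $S$ contain $\infty$, the primes up to $k$, and the prime divisors of $cD\operatorname{disc}(P)$. Enlarge it so that every factor of $M$ has trivial $S$-class group. Let $\Gamma$ be the set of pairs $(b,\beta)$ of $S$-units of $K$ and $L$ with $N_{L/\Q}\beta=cN_{K/\Q}b$. The $S$-units $u$ of $M$ act on $\Gamma$ through multiplication by $(N_{M/K}u,N_{M/L}u)$.

There are finitely many orbits. Indeed, the quotients of two elements of $\Gamma$ lie in the finitely generated group of pairs $(b,\beta)$ with a common norm $\nu$. For such a pair, $u=b^k\beta^2/\nu$ maps to $(b,\beta)^{2k}$. Representatives of the orbits can be computed by linear algebra in the $S$-unit groups.

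Consider the following algorithm.
\begin{enumerate}
\item[1.] Compute representatives $(b,\beta)$ of the orbits in $\Gamma$.
\item[2.] For each of them and each $p\in S_f$, test whether there are $z\in\Z_p$ and $w\in(M\otimes\Q_p)^\times$ with
\[
z-\theta=bN_{M/K}(w),\qquad\beta N_{M/L}(w)\in\Lambda\otimes\Z_p.
\]
\item[3.] For each of them, test whether $z-\theta=bN_{M/K}(w)$ is soluble in $(M\otimes\R)^\times$ for all large positive $z$ or for all large negative $z$.
\item[4.] If some pair passes all tests, return ``infinitely many''.
\item[5.] Otherwise, consider the integers $z$ from the smallest to the largest real root of $P$, inclusive. Return those for which $Q$ represents $P(z)$. The list is empty if $P$ has no real root.
\end{enumerate}

\begin{theorem}
The algorithm always terminates. If it returns a list, then this list consists of all $z$ that occur in integral solutions to \eqref{QP}. If it returns ``infinitely many'' and (H) holds, then infinitely many $z$ occur.
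\end{theorem}
\begin{proof}
Step 2 is effective because the first-order theory of $\Q_p$ is decidable \cite{AK}. Step 3 is a condition on the signs of $b$. Step 5 involves finitely many representation problems for $Q$, which are decidable by Gauss's reduction theory.

Suppose that $(b,\beta)$ passes all tests. Over each factor $K_i$ of $K$, the algebra $M$ is a quadratic field extension or $K_i\times K_i$. So the equation $z-\theta=bN_{M/K}(w)$ is of the form \eqref{Weq}, and $S$ is large for it. Theorem~\ref{Wthm} gives rational solutions that are integral outside $S$ and satisfy the open conditions of Step 2. Then $z\in\Z$, and $\xi=\beta N_{M/L}(w)$ lies in $\Lambda$ and has norm $cN_{K/\Q}(z-\theta)$. These values of $z$ are dense in a non-empty open subset of $\Z_2$, so there are infinitely many.

Conversely, let $(\xi,z)$ be an integral solution with $P(z)\neq0$. Let $w$ generate the ideal $(\xi,z-\theta)$ of the ring of $S$-integers of $M$. At a prime $p\notin S$, at most one conjugate of $z-\theta$ is a non-unit, and its valuation is the sum of the valuations of the two conjugates of $\xi$. It follows that
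\[
b=\frac{z-\theta}{N_{M/K}(w)},\qquad\beta=\frac{\xi}{N_{M/L}(w)}
\]
are $S$-units, so $(b,\beta)\in\Gamma$. After multiplying $w$ by an $S$-unit, this pair is one of the representatives. It passes Step 2. Real solubility depends only on the signs of the real conjugates of $z-\theta$. So the pair also passes Step 3, unless $z$ lies between two real roots of $P$. Therefore the list in Step 5 is complete whenever it is returned.
\end{proof}

\begin{thebibliography}{CTSS98}

\bibitem[AK65]{AK} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields II}, Amer. J. Math. 87 (1965), 631--648.

\bibitem[Ber17]{Berg} J.~Berg, \emph{Obstructions to integral points on affine Ch\^atelet surfaces}, arXiv:1710.07969.

\bibitem[BST22]{BST} T.~Browning, E.~Sofos and J.~Ter\"av\"ainen, \emph{Bateman--Horn, polynomial Chowla and the Hasse principle with probability 1}, arXiv:2212.10373.

\bibitem[CTH16]{CTH} J.-L.~Colliot-Th\'el\`ene and D.~Harari, \emph{Approximation forte en famille}, J. reine angew. Math. 710 (2016), 173--198.

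\bibitem[CTS82]{CTS82} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Sur le principe de Hasse et l'approximation faible, et sur une hypoth\`ese de Schinzel}, Acta Arith. 41 (1982), 33--53.

\bibitem[CTS87]{CTS87} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La descente sur les vari\'et\'es rationnelles II}, Duke Math. J. 54 (1987), 375--492.

\bibitem[CTSS98]{CTSS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov and P.~Swinnerton-Dyer, \emph{Rational points and zero-cycles on fibred varieties: Schinzel's hypothesis and Salberger's device}, J. reine angew. Math. 495 (1998), 1--28.

\bibitem[CTX09]{CTX} J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. 145 (2009), 309--363.

\bibitem[DW17]{DW} U.~Derenthal and D.~Wei, \emph{Strong approximation and descent}, J. reine angew. Math. 731 (2017), 235--258.

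\bibitem[GA26]{GA} B.~Grechuk and J.~Agbanwa, \emph{On the polynomial values represented by binary quadratic forms}, arXiv:2607.06627.

\bibitem[GT10]{GT10} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem[GT12]{GT12} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. 175 (2012), 541--566.

\bibitem[GTZ12]{GTZ} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. 176 (2012), 1231--1372.

\bibitem[Gun13]{Gun} F.~Gundlach, \emph{Integral Brauer--Manin obstructions for sums of two squares and a power}, J. Lond. Math. Soc. 88 (2013), 599--618.

\bibitem[Har94]{Har} D.~Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. 75 (1994), 221--260.

\bibitem[HSW14]{HSW} Y.~Harpaz, A.~N.~Skorobogatov and O.~Wittenberg, \emph{The Hardy--Littlewood conjecture and rational points}, Compos. Math. 150 (2014), 2095--2111.

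\bibitem[HW16]{HW} Y.~Harpaz and O.~Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. 183 (2016), 229--295.

\bibitem[HWW22]{HWW} Y.~Harpaz, D.~Wei and O.~Wittenberg, \emph{Rational points on fibrations with few non-split fibres}, J. reine angew. Math. 791 (2022), 89--133.

\bibitem[JK95]{JK} W.~C.~Jagy and I.~Kaplansky, \emph{Sums of squares, cubes, and higher powers}, Experiment. Math. 4 (1995), 169--173.

\bibitem[Mit18]{Mit} V.~Mitankin, \emph{Integral points on generalised affine Ch\^atelet surfaces}, arXiv:1802.10012.

\bibitem[Sko01]{Sko} A.~N.~Skorobogatov, \emph{Torsors and rational points}, Cambridge Tracts in Mathematics 144, Cambridge University Press, 2001.

\end{thebibliography}

\end{document}
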